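# Elasticity of the Intermediate Phase in Ternary $Ge_xAs_xSe_{1-2x}$ Networks

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Raman experiments on $Ge_xAs_xSe_{1-2x}$ glasses have been read as showing an elastic power-law, $p_1=1.04(3)$, in the intermediate phase. Here the static elasticity of that phase is determined rigorously for harmonic covalent networks of arbitrary geometry. The one statistical assumption is that releasing a link lowers the weight of a network by at most a fixed factor. Equilibrium self-organized ensembles satisfy it however strongly they penalize stress. We prove that every modulus is at most a constant times $s^{1/20}$, where $s$ is the density of redundant constraints. A stress-free sample of size $L$ has moduli of order at most $L^{-1/20}$, even when its whole surface is clamped. We also prove that the reduced moduli never exceed the fraction of links in percolating *stressed* regions. The covalent moduli therefore vanish throughout the *intermediate phase*, whether it is stress-free or contains finite stressed clusters. They can jump at the *stress transition* only if the stressed fraction jumps.

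## ELASTIC PHASES OF NETWORK GLASSES

Constraint counting, introduced for glasses by Phillips [1] and Thorpe [2], places the onset of rigidity near a mean coordination number $r=2.40$. Experiments later resolved two thresholds. In $Ge_xAs_xSe_{1-2x}$, Qu, Georgiev, Boolchand and Micoulaut [3] located an *intermediate* phase at $0.09<x<0.16$, between *floppy* and *stressed-rigid* phases. They fitted the squared Raman frequency of corner-sharing tetrahedra to power-laws, with $p_1=1.04(3)$ inside the window and $p_2=1.52(5)$ above it. The second value matches simulated elastic moduli [4]. Treating both as stiffness exponents $d/2$, they proposed effective dimensionalities of 2 and 3. A frequency jump at $x=0.16$ suggested a first-order stress transition.

### Rigidity without stress

In theoretical models the intermediate phase is one in which rigidity percolates and stress does not. Such a phase appears when redundant bonds are rejected during growth [5], when they are penalized in equilibrium [6,7], and when stress is confined to small rings [8]. Chubynsky [9] reviews the topological models.

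Knowledge of the elasticity of these networks comes mainly from simulation. Yan and Wyart [10] found a zero shear modulus in the window of a two-dimensional model. Moukarzel [11] found that the moduli of several disordered isostatic networks decay with size. On the other hand, jammed packings are isostatic and keep a finite bulk modulus [12,13].

Counting constraints therefore cannot settle the matter. Clamping a rigid sample creates states of self-stress, and a single such state can carry a finite modulus. We know of no earlier proof that the moduli vanish in the correlated ensembles of refs. [6,7] when these are placed in finite dimensions. The present work gives one, with a power-law rate, and extends it to networks that contain a finite density of local stress.

### Links, self-stresses and moduli

We use the body-bar description of a bond-bending network [9]. Node $i$, at position $y_i$, has a displacement $u_i$ and a rotation $\Omega_i$. There is a set $E$ of $M$ possible *links*, and a network is a subset $A\subseteq E$. A link $e=ij$, with $d_e=y_j-y_i$ and $|d_e|\le\ell$, stores the energy $\frac12|C_e\xi_e|^2$, where

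$$\xi_e=\big(u_j-u_i-\Omega_i\times d_e,\ \ \ell(\Omega_j-\Omega_i)\big). \tag{1}$$

Here $C_e$ maps $\mathbb R^6$ onto $\mathbb R^{k_e}$, with $k_e\le5$ and $\|C_e\|^2\le K$.

A central-force spring has $k_e=1$. A covalent bond with a free dihedral angle has $k_e=5$. Its energy is proportional to $|\delta d_e-\Omega_i\times d_e|^2+|\delta d_e-\Omega_j\times d_e|^2$, where $\delta d_e=u_j-u_i$. These deviations from rigid rotation bound all first-order changes of bond lengths and angles. Upper bounds for this energy thus hold, up to a constant, for Kirkwood and Keating force fields.

For a motion $v$ of the nodes, let $c(v)=(C_e\xi_e)_{e\in E}$, a vector in $H=\bigoplus_e\mathbb R^{k_e}$. The *self-stresses* $S(A)$ are the vectors of $H$ that vanish outside $A$ and are orthogonal to every $c(v)$. The number of redundant constraints is $\dim S(A)$. A link is *stressed* if some self-stress is nonzero on it. *Stressed regions* are the connected components of the set $Z(A)$ of stressed links.

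To measure a modulus we clamp $n_\partial$ surface nodes at $u_i=\varepsilon y_i$, $\Omega_i=0$, where $\varepsilon$ is any nonzero strain, and relax the others. If $W$ is the relaxed energy, the *reduced modulus* is

$$G=\frac{2W}{MK\ell^2\|\varepsilon\|^2}\le1. \tag{2}$$

Up to a surface term, this also bounds the modulus under periodic boundary conditions. Brackets denote ensemble averages, and we write

$$s=\langle\dim S(A)\rangle/M,\qquad h=n_\partial/M.$$

For a cube of side $L$ and uniform density, $h=O(1/L)$.

### Self-organized ensembles of the $Ge_xAs_xSe_{1-2x}$ ternary

For $0<\kappa\le1$, call a probability distribution $\mu$ on networks *$\kappa$-tolerant* if

$$\mu(A\setminus e)\ge\kappa\,\mu(A)\qquad\text{whenever } e\in A. \tag{3}$$

This is the deletion half of the finite-energy condition of percolation theory [14]. It places no limit on the range of correlations. Summing (3) over the links outside a sample shows that samples inherit it from a larger network.

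Consider weights

$$\mu(A)\propto\Psi(A)\prod_{e\in A}z_e, \tag{4}$$

where $\Psi\ge0$ does not increase when a link is added. These satisfy (3) with $\kappa=\min(1,1/\max_e z_e)$, *independently of $\Psi$*. Admissible factors include $e^{-\beta\dim S(A)}$, the complete exclusion of stress, Boltzmann factors of the relaxed misfit energy, and upper limits on valence.

The ternary can be put in this form with every valence saturated. Take a skeleton with equal numbers of 4-fold Ge and 3-fold As nodes. Each edge carries a chain of $j\ge1$ Se atoms, with weight $\lambda^j$, $0<\lambda<1$, and a prescribed nondegenerate conformation for each $j$. The chain has $j+1$ free dihedral angles, so it imposes $\max(5-j,0)$ constraints on its ends.

The links are the pairs (edge, $j$) with $j\le4$, and at most one is present on each edge. Removing a link means replacing it by a slack chain, $j\ge5$, of total weight $\lambda^5/(1-\lambda)$. Hence (3) holds with

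$$\kappa=\lambda^4 \tag{5}$$

for every admissible $\Psi$. The Se fugacity $\lambda$ sets the composition. Without a stress penalty, $\lambda=(2-11x)/(2-4x)$, which is positive up to the chemical threshold $x_t=2/11$.

## THEORETICAL

### Bounds on the moduli

**Theorem 1.** *In every $\kappa$-tolerant ensemble, and for every strain,*

$$\langle G\rangle\le\kappa^{-1/7}\,(4s+24h)^{1/20}. \tag{6}$$

Let $M\theta_R$ be the mean number of links in stressed regions that have diameter greater than $R\ell$ or contain a surface node.

**Theorem 2.** *In every $\kappa$-tolerant ensemble, for every strain and every $R\ge0$,*

$$\langle G\rangle^{1/2}\le\theta_R^{1/2}+(2R+1)\,\kappa^{-1/14}(24h)^{1/40}. \tag{7}$$

*Consequently, if $h\to0$ as $L\to\infty$ at fixed $\kappa$, then*

$$\limsup_{L\to\infty}\,\langle G\rangle\le\theta:=\lim_{R\to\infty}\limsup_{L\to\infty}\theta_R. \tag{8}$$

The quantity $\theta$ is the order parameter of stress percolation. Both $s$ and $\theta$ refer to the *free* sample, whereas $G$ refers to the *clamped* one. The proofs rest on two lemmas.

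### Counting links that are cheap to unload

Put $q=7/4$ and $\varphi(z)=(1+z)^q-1-qz$ for $z\ge0$. The function $\varphi$ is strictly increasing, and $\varphi(1)>3/5$. Since $\varphi''$ decreases, so does $\varphi(z)/z^2$. For all real $z$,

$$|1-z|^q-1+qz\ge\varphi(|z|). \tag{9}$$

For $z\le0$ this is an equality. For $z>0$ it states that $(1+z)^q-|1-z|^q\le2qz$. The derivative of the left side is at most $2q$, by concavity of $t^{q-1}$ when $z\le1$ and by its subadditivity when $z>1$.

The first lemma adapts the determinant method of Lewis [15], which ref. [16] extends to general loss functions.

**Lemma 1.** *Let $J$ be a finite set, $Y\subseteq\mathbb R^J$ a subspace, $m_f>0$ for $f\in J$, and $\tau>0$. Let $I$ be the set of $e\in J$ for which some $z\in Y$ has $z_e=1$ and $\sum_fm_f\varphi(|z_f|)\le\tau$. Then $\sum_{e\in I}m_e\le\frac53\tau\dim Y$.*

*Proof.* We may assume $d=\dim Y>0$. Write the elements of $Y$ as $z_f=v_f\cdot y$ with $y\in\mathbb R^d$, where the $v_f$ span $\mathbb R^d$. Discard indices with $v_f=0$. For a positive definite matrix $Q$ put $\sigma_f^2=v_f^TQv_f$, and maximize

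$$\tau\ln\det Q-\sum_fm_f\int_0^{\sigma_f}\frac{2\varphi(z)}{z}\,dz.$$

The integrals grow like $\sigma_f^q$. The expression therefore tends to $-\infty$ when $Q$ becomes unbounded or singular, and a maximizer exists. It satisfies

$$\tau Q^{-1}=\sum_fm_f\frac{\varphi(\sigma_f)}{\sigma_f^2}\,v_fv_f^T,\qquad\text{so that}\qquad\sum_fm_f\varphi(\sigma_f)=\tau d. \tag{10}$$

If $y^TQ^{-1}y=1$, then $|v_f\cdot y|\le\sigma_f$, and

$$\sum_fm_f\varphi(|v_f\cdot y|)\ge\sum_fm_f\frac{\varphi(\sigma_f)}{\sigma_f^2}(v_f\cdot y)^2=\tau.$$

Outside this ellipsoid the sum exceeds $\tau$. A vector witnessing $e\in I$ thus has $y^TQ^{-1}y\le1$, which gives $1=v_e\cdot y\le\sigma_e$. By (10), $\varphi(1)\sum_{e\in I}m_e\le\tau d$. ∎

### Load carried by a tolerant ensemble

For a subspace $V\subseteq H$, let $V(A)$ consist of its vectors that vanish outside $A$. Since $k_e\le5$,

$$\dim V(B)\le\dim V(A)+5|B\setminus A|\qquad\text{for }A\subseteq B. \tag{11}$$

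**Lemma 2.** *Let $A$ have a $\kappa$-tolerant distribution, and let $g\in H$ be fixed, with $|g_e|\le g_*$ for all $e$. Suppose that $F(A)\in V(A)$ and $|F(A)|^2\le F(A)\cdot g$ for every $A$. Then*

$$\langle F\cdot g\rangle\le g_*^2M\,\kappa^{-1/7}\left(\frac{4\langle\dim V(A)\rangle}{M}\right)^{1/20}. \tag{12}$$

The proof selects the tolerant ensemble that carries load most efficiently, and shows that it must contain many self-stresses. The splitting in Step 2 is of the kind used in the localization schemes of Chen and Eldan [17].

*Proof. Step 1: an extremal ensemble.* Keep the map $A\mapsto F(A)$ fixed. A *state* consists of a set $B\subseteq E$, a probability distribution $\nu$ on subsets of $B$, and numbers $\kappa_e\in[0,1]$, $e\in B$, such that $\nu(A\setminus e)\ge\kappa_e\nu(A)$ whenever $e\in A$. Fix $\delta>0$ and define

$$X=\langle F\rangle_\nu,\qquad m_e=\kappa_e^{1/8}|X_e|^q,\qquad U=\sum_{e\in B}m_e,$$

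$$p_e=\nu(e\notin A),\qquad n=\sum_{e\in B}p_e,$$

$$T=\langle|F|^2\rangle_\nu+\delta,\qquad D=\langle\dim V(A)\rangle_\nu+\delta,\qquad N=n+D/5.$$

Averaging (11) gives $\dim V(B)\le5N$. Tolerance gives $\kappa_e\nu(e\in A)\le p_e$. By the inequalities of Jensen and Hölder,

$$U\le\Big\langle\sum_{e\in A}\kappa_e^{1/8}|F_e|^{7/4}\Big\rangle_\nu\le T^{7/8}N^{1/8}. \tag{13}$$

The states form a finite union of compact sets, on each of which

$$\Gamma=\frac{U}{T^{7/8}N^{13/160}D^{7/160}} \tag{14}$$

is continuous. Choose a state attaining the maximum $\Gamma_*$. We claim that $\Gamma_*\le4^{7/160}$. We may assume $U>0$. By (13), it suffices to show that $N\le4D$ in this state.

*Step 2: splitting on one link.* Let $J=\{e\in B:p_e>0\}$. For $e\in J$ and $0<t<1$, form two new states:

- The first has the set $B\setminus e$ and the distribution $\nu'=\nu(\,\cdot\mid e\notin A)$.
- The second has the set $B$ and the distribution $\nu''=(\nu-tp_e\nu')/(1-tp_e)$, with $\kappa_e$ replaced by $(1-t)\kappa_e$.

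All other $\kappa_f$ are retained. Both distributions reweight $\nu$ by a factor that depends only on the presence of $e$, so tolerance persists for $f\ne e$. In $\nu''$, networks lacking $e$ lose a relative factor $1-t$, which the new $\kappa_e$ allows for.

Average the two states with weights $tp_e$ and $1-tp_e$. The averages of $(T,N,D)$ are $(T,\,N-tp_e,\,D)$. The denominator of (14) is concave, because its exponents sum to one. Neither state exceeds $\Gamma_*$, so the average $\bar U(t)$ of $U$ obeys

$$\bar U(t)\le U\,(1-tp_e/N)^{13/160}, \tag{15}$$

with equality at $t=0$.

Put $\Delta^e=\langle F\rangle_{\nu'}-X$. This vector lies in $V(B)$, and $\Delta^e_e=-X_e$. The means of $F$ in the two states are $X+\Delta^e$ and $X-tp_e\Delta^e/(1-tp_e)$. The function $\Phi(X)=\sum_f\kappa_f^{1/8}|X_f|^q$ is convex and continuously differentiable. Therefore

$$\bar U'(0)=p_eb_e-\frac{m_e}{8},\qquad b_e=\Phi(X+\Delta^e)-\Phi(X)-\nabla\Phi(X)\cdot\Delta^e\ge0.$$

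Differentiating (15) at $t=0$ now gives

$$p_e\,(b_e+\Lambda)\le\frac{m_e}{8},\qquad\Lambda=\frac{13U}{160N}. \tag{16}$$

In particular, $m_e>0$ and $X_e\ne0$ for all $e\in J$.

*Step 3: summing over links.* For $e,f\in J$ define $z^e_f=-X_f\cdot\Delta^e_f/|X_f|^2$. Then $z^e_e=1$ and $|X_f+\Delta^e_f|\ge|X_f|\,|1-z^e_f|$. Each link contributes a nonnegative term to $b_e$, so (9) yields

$$b_e\ge\sum_{f\in J}m_f\,\varphi(|z^e_f|).$$

The vectors $z^e$ are images of vectors of $V(B)$ under a single linear map. Their span has dimension at most $5N$. By Lemma 1, the links of $J$ with $b_e\le\tau$ have total weight $\sum m_e\le\min(U,25N\tau/3)$. Summing (16) over $J$,

$$n\le\frac18\sum_{e\in J}\frac{m_e}{b_e+\Lambda}\le\frac18\int_0^\infty\frac{\min(U,25N\tau/3)}{(\tau+\Lambda)^2}\,d\tau=\frac{25N}{24}\ln\Big(1+\frac{3U}{25N\Lambda}\Big).$$

The logarithm equals $\ln(161/65)<0.908$, so $n<0.95N$. Hence $D/5=N-n>N/20$. This gives $N<4D$ and proves the claim.

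*Step 4: the original ensemble.* Apply the claim to $B=E$, $\nu=\mu$, $\kappa_e=\kappa$, and let $\delta\to0$. Then $N\le M$, because $\dim V(A)\le5|A|$. Also $T\le w$, where $w=\langle F\cdot g\rangle$. Thus

$$\kappa^{1/8}\sum_e|X_e|^{7/4}\le w^{7/8}M^{1/8}(4D/M)^{7/160}.$$

Since $w=X\cdot g$, Hölder's inequality gives $w^{7/4}\le g_*^{7/4}M^{3/4}\sum_e|X_e|^{7/4}$. These two inequalities combine to give (12). ∎

### Proofs of the bounds

Let $V$ consist of the vectors of $H$ orthogonal to $c(v)$ for every motion $v$ that vanishes on the surface nodes. The space $S(A)$ is cut out of $V(A)$ by $6n_\partial$ further linear conditions, so

$$\dim V(A)\le\dim S(A)+6n_\partial. \tag{17}$$

Let $P_A$ be the orthogonal projector onto $V(A)$. Relaxation is a least-squares problem, with the standard solution [13]

$$2W=|P_A\,c(v_0)|^2, \tag{18}$$

where $v_0$ is *any* motion obeying the clamping condition. Write $a=\sqrt K\,\ell\|\varepsilon\|$.

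*Proof of Theorem 1.* Take $v_0$ to be $u_i=\varepsilon y_i$, $\Omega_i=0$. Then $g=c(v_0)$ has $|g_e|\le a$, and $F=P_Ag$ has $|F|^2=F\cdot g=2W$. Lemma 2 and (17) give (6). ∎

*Proof of Theorem 2.* Condition on $Z(A)=Z$. Removing an unstressed link changes neither $S(A)$ nor $Z(A)$. The conditional distribution of $A\setminus Z$ is therefore $\kappa$-tolerant on $E\setminus Z$.

Call a stressed region *small* if it has diameter at most $R\ell$ and contains no surface node. In each small region choose a node $o$, and give all nodes of the region the displacement $\varepsilon y_o$. Displace all other nodes affinely, and set every rotation to zero. This defines an admissible $v_0$ that depends only on $Z$.

Write $c(v_0)=g'+g$, with $g'$ supported on $Z$ and $g$ on $E\setminus Z$. The vector $g'$ vanishes in small regions and has entries of norm at most $a$ in the others. Hence, averaging over the whole ensemble, $\langle|g'|^2\rangle\le a^2M\theta_R$. The entries of $g$ have norm at most $(2R+1)a$.

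Let $\hat V$ be the image of $V$ under restriction to $E\setminus Z$. Then $\hat V(A\setminus Z)$ is the image of $V(A)$. Restriction annihilates $S(A)$, so (17) gives

$$\dim\hat V(A\setminus Z)\le6n_\partial.$$

The restriction $\hat F$ of $P_Ag$ satisfies $|\hat F|^2\le|P_Ag|^2=\hat F\cdot g$. The right side of (12) increases with the number of links. Applying Lemma 2 on $E\setminus Z$ and averaging over $Z$ therefore gives

$$\langle|P_Ag|^2\rangle\le(2R+1)^2a^2M\kappa^{-1/7}(24h)^{1/20}.$$

By (18), $\sqrt{2W}\le|g'|+|P_Ag|$, and Minkowski's inequality gives (7). Letting $L\to\infty$ and then $R\to\infty$ gives (8). ∎

### Networks with a fixed number of bonds

Chubynsky, Brière and Mousseau [7] sample stress-free central-force networks uniformly at a fixed bond number $m$. This ensemble is also covered.

Let $\rho>m$ be the largest size of a stress-free network, and let $I_j$ count the stress-free networks of $j$ bonds. These networks are linearly independent sets of constraints. Each one of size $j-1$ can therefore be extended in at least $\rho-j+1$ ways, so $jI_j\ge(\rho-j+1)I_{j-1}$.

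Give each stress-free network with $|A|\le m$ the weight $z^{|A|}$, where $z=2m/(\rho-m)$. This ensemble has the form (4). Since $zI_j\ge2I_{j-1}$ for $j\le m$, it gives probability at least $1/2$ to $|A|=m$. As $G\ge0$, the fixed-$m$ ensemble obeys (6) with an extra factor 2 and $\kappa=\min(1,1/z)$.

On the triangular lattice this $\kappa$ stays positive as $L\to\infty$ for every fixed $r<4$. That includes the entire intermediate phase, $3.94<r<4$, found in ref. [7].

### Raman scattering

A sum rule connects self-stress with the vibration studied in ref. [3]. It is the network form of a known relation between compliance constants and local mode frequencies [18,19].

Take a free sample with atomic displacements $u$ and energy $\frac12|\mathcal Cu|^2$, where each row of $\mathcal C$ is a stretching or bending constraint. Suppose it contains $n_T$ regular $Ge(Se_{1/2})_4$ tetrahedra with stretching constant $k$. The breathing coordinate of tetrahedron $t$ is half the sum of its four bond extensions. It equals $Q_t=k^{-1/2}g_t\cdot\mathcal Cu$, where the vectors $g_t$ are orthonormal.

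Give the mass-normalized mode $\psi_n$, of frequency $\omega_n>0$, the weight $w_n=\sum_tQ_t(\psi_n)^2$. Zero modes do not change $Q_t$. The four bond directions of a tetrahedron sum to zero, so completeness gives $\sum_nw_n=n_T/m_{Se}$.

The vectors $\mathcal C\psi_n/\omega_n$ form an orthonormal basis of the range of $\mathcal C$. If $P$ projects onto its orthogonal complement, the self-stresses, then $\sum_nw_n/\omega_n^2=k^{-1}\sum_t(1-|Pg_t|^2)$. Hence

$$\bar\omega^2:=\frac{\sum_nw_n}{\sum_nw_n/\omega_n^2}=\frac{k/m_{Se}}{1-\chi},\qquad\chi=\frac1{n_T}\sum_t|Pg_t|^2\le\frac{\operatorname{rank}P}{n_T}. \tag{19}$$

In a stress-free network $\chi=0$, and $\bar\omega$ does not depend on connectivity.

## DISCUSSION

### Molecular structure and the tolerance condition

Condition (3) cannot be dropped. Place Ge atoms along a line and join neighbors by two Se–Se bridges, forming identical nondegenerate six-membered rings. Each ring imposes six independent constraints, so this $GeSe_4$ rod is rigid and stress-free. The energy of a ring is at least a constant times its squared axial extension. A bundle of rods clamped at both ends thus has $s=0$ and a modulus that stays positive as $L\to\infty$.

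In this structure every link is indispensable and is present with certainty. Theorem 1 shows that no correlation between links can preserve such stiffness once each link has a fixed chance of being released.

### Elastic power-law in the stressed-rigid phase

Suppose $\kappa$ stays bounded away from zero near the stress transition $x_c(2)$. By (8), a jump of the reduced modulus from zero requires at least as large a jump of $\theta$. By (6), it is also impossible if $s\to0$ at the transition.

If $G\sim(x-x_c(2))^{p}$ and $\theta\sim(x-x_c(2))^{\beta_s}$, then $p\ge\beta_s$. If $s$ vanishes as $(x-x_c(2))^{\zeta}$, then also $p\ge\zeta/20$. These inequalities do not determine the measured $p_2$.

The exponent $1/20$ is not optimized, and (6) is informative only for very small $s$ and $h$. It cannot be raised to 1 in Lemma 2. To see this, let $V$ be spanned by $g=(1,\dots,1)\in\mathbb R^M$, keep each link independently with probability $1/2$, and take $F=P_Ag$. Then $\langle F\cdot g\rangle=M2^{-M}$, while $\langle\dim V(A)\rangle=2^{-M}$. The best exponent remains open.

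### Intermediate phase in the ternary

An intermediate phase has $\theta=0$. By (5) and (8), its covalent bulk and shear moduli vanish at every Se fugacity and for every strength of self-organization.

The allowance for finite stressed regions matters here. With all constraints intact, the ternary has $2+15x/2$ constraints per atom, so it cannot be stress-free for $x>2/15$. Theorem 2 still applies above that composition, provided the redundancy sits in finite clusters such as the edge-sharing units of ref. [8].

Real glasses also have weak dihedral and van der Waals forces, of relative stiffness $\alpha$. In a statistically homogeneous ensemble, tiling space with clamped cubes bounds the macroscopic modulus by the mean modulus of one cube, plus $O(1/L)$. At fixed $L$, that mean tends to its covalent value as $\alpha\to0$, by dominated convergence. The macroscopic stiffness of the intermediate phase therefore vanishes with $\alpha$, even when the thermodynamic limit is taken first.

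Within these ensembles, then, $p_1$ cannot be the exponent of a static covalent modulus, and it does not measure an elastic dimensionality. By (19), a shift of the Raman peak in a stress-free network must come from a redistribution of spectral weight, from changes of local geometry or force constants, or from interactions omitted here.

Our results concern harmonic networks without prestress. They do not locate the phase boundaries or prove that the window has positive width. We have not established (3) for the nonequilibrium growth model of ref. [5].

## CONCLUSIONS

In tolerant ensembles of covalent networks, including self-organized $Ge_xAs_xSe_{1-2x}$ networks with saturated valences, the reduced moduli obey $\langle G\rangle\le\kappa^{-1/7}(4s+24h)^{1/20}$. In the thermodynamic limit they also obey $\langle G\rangle\le\theta$. Neither bound uses a mean-field approximation, generic geometry or independence of the links. The *floppy* and *intermediate* phases both have zero covalent moduli, and macroscopic covalent stiffness cannot begin before the *stress transition*.

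## REFERENCES

1. J.C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979).
2. M.F. Thorpe, J. Non-Cryst. Solids **57**, 355 (1983).
3. T. Qu, D.G. Georgiev, P. Boolchand and M. Micoulaut, Mater. Res. Soc. Symp. Proc. **754**, CC8.1 (2003).
4. H. He and M.F. Thorpe, Phys. Rev. Lett. **54**, 2107 (1985).
5. M.F. Thorpe, D.J. Jacobs, M.V. Chubynsky and J.C. Phillips, J. Non-Cryst. Solids **266–269**, 859 (2000).
6. J. Barré, A.R. Bishop, T. Lookman and A. Saxena, Phys. Rev. Lett. **94**, 208701 (2005).
7. M.V. Chubynsky, M.-A. Brière and N. Mousseau, Phys. Rev. E **74**, 016116 (2006).
8. M. Micoulaut and J.C. Phillips, Phys. Rev. B **67**, 104204 (2003).
9. M.V. Chubynsky, arXiv:0807.2887 (2008).
10. L. Yan and M. Wyart, Phys. Rev. Lett. **113**, 215504 (2014).
11. C.F. Moukarzel, EPL **97**, 36008 (2012).
12. W.G. Ellenbroek, V.F. Hagh, A. Kumar, M.F. Thorpe and M. van Hecke, Phys. Rev. Lett. **114**, 135501 (2015).
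13. M. Wyart, Ann. Phys. (Paris) **30**(3), 1 (2005).
14. R.M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).
15. D.R. Lewis, Studia Math. **63**, 207 (1978).
16. A. Jambulapati, J.R. Lee, Y.P. Liu and A. Sidford, "Sparsifying generalized linear models," Proc. STOC (2024).
17. Y. Chen and R. Eldan, "Localization schemes: a framework for proving mixing bounds for Markov chains," Proc. FOCS (2022).
18. J.C. Decius, J. Chem. Phys. **38**, 241 (1963).
19. Z. Konkoli and D. Cremer, Int. J. Quantum Chem. **67**, 1 (1998).
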